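\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}{\,\mathrm{f.p.}\!\int}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Coupling law and permanent identity reversal of dark solitons\\ interacting through sound in trapped condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark solitons held in different wells of one condensate can trade energy through sound. A complete exchange has so far been found only numerically, for a limited time and in an idealized trap. We prove that, in the Thomas-Fermi limit of a general trap, any number of solitons are coupled by the Green function of the sound at the soliton frequency. The coupling does not fall off with distance. Outside explicit exceptional cases, it exchanges small oscillations completely in every symmetric double well, however anharmonic. After an arbitrarily small tuning of a trap with harmonic tails, the nonlinear Gross-Pitaevskii equation has exact solutions that repeat the exchange forever. A multiple-scales expansion gives the largest soliton speed for complete transfer.
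\end{abstract}
\maketitle

\section{Introduction}

A dark soliton in an elongated condensate is a density notch that moves much like a particle \cite{review}. Its oscillations have been followed in experiments \cite{expts}, and in a slowly varying trap $V$ its position obeys $2m\ddot z=-V'(z)$ to leading order \cite{BA,KP}. An accelerating soliton also radiates sound, and the loss of energy makes its oscillation grow \cite{Parker,PFK}.

Allen, Jackson, Barenghi and Proukakis \cite{Allen} found in simulations that this sound can be taken up by a second soliton in another well. In a trap made of two parabolas joined at a cusp, a moving and a resting soliton swapped roles, an effect they named identity reversal. The transfer deteriorated after some cycles. They attributed this to anharmonicity, and so did not expect the reversal to be seen in realistic double wells. They gave no expression for its rate.

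Here we show that anharmonicity is not in itself an obstacle. We (i) prove a closed formula for the coupling between $N$ solitons in a general trap, (ii) prove that the nonlinear mean field equation has solutions in which the reversal never deteriorates, and (iii) find by a multiple-scales expansion the speed above which anharmonicity stops the transfer.

The closest analytical results concern one soliton. They include its radiation law \cite{PFK}, its description as an impurity coupled to phonons \cite{impurity}, and a recent rigorous treatment of its motion and emission in a slowly varying momentum field \cite{HM}. Periodic solutions have been constructed near a single soliton in a weakly nonlinear parabolic trap \cite{PK}. Particle models of several solitons, including those for double wells, keep only the exponentially short-ranged repulsion of the cores \cite{Coles,Middelkamp}. An interaction through quantized phonons has been discussed for a uniform gas \cite{GK}. We know of no earlier derivation of the coupling between distant trapped solitons, or of a lasting exchange between them.

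\section{Derivation of Effect}

\subsection{Solitons in separate wells of a general trap}

We measure lengths in a trap size $L$, energies in a scale $E_0$ of the order of the chemical potential $\mu$, and time in $L\sqrt{m/E_0}$. With the interaction constant absorbed in $\psi$, the one-dimensional Gross-Pitaevskii equation is
\begin{equation}
i\ep\psi_t=-\tfrac12\ep^2\psi''+(|\psi|^2-n)\psi,\qquad n(z)=\mu-V(z).
\label{gpe}
\end{equation}
Here $\ep=\hbar/(L\sqrt{mE_0})$ compares the healing length with the trap size. The Thomas-Fermi limit is $\ep\to0$ at fixed $n$.

We take $V$ locally Lipschitz, with $V\to\infty$ as $|z|\to\infty$. The cloud is one interval: $n>0$ on $(z_-,z_+)$ and $n<0$ outside $[z_-,z_+]$. Near the edges $V$ is smooth and $V'(z_\pm)\ne0$. The solitons sit at minima $z_1<\dots<z_N$ in the cloud, near which $V$ is smooth and $V''>0$. Their local sound speeds and bare frequencies are
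\[
c_j=\sqrt{n(z_j)},\qquad \Omega_j=\sqrt{V''(z_j)/2}.
\]

Let $\Phi_\pm$ be nonzero solutions of the sound equation
\begin{equation}
\Phi''+\frac{\omega^2}{n}\Phi=0,\qquad \Phi_\pm(z_\pm)=0.
\label{sound}
\end{equation}
If they are proportional, we call $\omega$ a \emph{sound frequency}. Otherwise the Green function is
\[
G_\omega(z,y)=G_\omega(y,z)=\frac{\Phi_-(z)\Phi_+(y)}{\Phi_-'\Phi_+-\Phi_-\Phi_+'},\qquad z\le y .
\]

\medskip\noindent
\textbf{Result 1.} \emph{Suppose that no $\Omega_j$ is a sound frequency. For small $\ep$, Eq.~(\ref{gpe}) has a real stationary solution $f$ with exactly $N$ nodes $y_j=z_j+O(\ep^2)$, and the following hold.}

\emph{(a) All its Bogoliubov frequencies are real, and exactly $N$ modes have negative energy.}

\emph{(b) Group the solitons by their value $\Omega$ of $\Omega_j$. Up to $o(\ep)$, the frequencies of the negative-energy modes of a group are $\Omega$ plus the eigenvalues of the matrix}
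\begin{equation}
J_{jk}=\frac{\ep\,\Omega^3}{2(c_jc_k)^{3/2}}\,G_\Omega(z_j,z_k),
\label{J}
\end{equation}
\emph{where $j,k$ run over the group. If $X_j$ are the soliton displacements in a mode, the vector $(\sqrt{c_j}X_j)$ approaches the corresponding eigenspace.}

\emph{(c) Let the solitons be displaced or set moving with amplitude $A$, with no sound present initially. In the linearized dynamics, their positions follow a superposition of these $N$ modes up to $O(\ep A)$, uniformly for all time.}

\medskip
In physical units, $\ep$ in Eq.~(\ref{J}) becomes $\hbar/m$, and $n$ in Eq.~(\ref{sound}) becomes the squared local sound speed.

\subsection{Soliton-sound coupling}

We now prove Result 1. Constants $C$ are independent of $\ep$, the sign $\asymp$ means that a ratio lies between $1/C$ and $C$, and $n_\pm=\max(\pm n,0)$. We put $\ell=\ep^{2/3}$.

As in Ref.~\cite{Coles}, write $f=\eta q$, where $\eta$ is the positive ground state, and put $\rho=\eta^2$. Appendix A constructs $f$. It shows that, in a fixed neighbourhood of $z_j$,
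\begin{equation}
\rho=n+O(\ep^2),\qquad q=\pm\tanh s+O(\ep^2e^{-|s|/C}),\qquad s=c_j(z-y_j)/\ep .
\label{core}
\end{equation}
These estimates may be differentiated in $z$ and in $s$, respectively. Elsewhere $1-|q|$ is exponentially small.

\emph{A local form of the Bogoliubov problem.} Linearizing with $\psi=f+a+ib$ gives
\[
\ep a_t=L_-b,\qquad \ep b_t=-L_+a,\qquad
L_-=-\tfrac12\ep^2\partial_z^2+f^2-n,\qquad L_+=L_-+2f^2 .
\]
The kernel of $L_-$ is spanned by $f$, so every mode of nonzero frequency has $\int fa=0$. We describe such an $a$ by the number of atoms carried past $z$,
\[
M(z)=2\int_z^\infty fa\,dy,\qquad a=-\frac{M'}{2f},
\]
and define two symmetric forms,
\[
U[M,\tilde M]=2\int aL_+\tilde a,\qquad K[M,\tilde M]=2\ep^2\int aL_-^{-1}\tilde a .
\]
We abbreviate $U[M,M]$ to $U[M]$, and likewise for $K$. The dynamics is $K[M_{tt},\cdot]+U[M,\cdot]=0$, with conserved energy $(K[M_t]+U[M])/2$.

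Although $K$ contains an inverse operator, it is local in $M$:
\begin{equation}
K[M,\tilde M]=\fp\frac{M\tilde M}{f^2}\,dz .
\label{local}
\end{equation}
The finite part means that we omit the intervals $|z-y_j|<\delta$, discard the term proportional to $1/\delta$, and let $\delta\to0$. To prove Eq.~(\ref{local}), put $b=\ep L_-^{-1}a$. Then $\ep(fb'-f'b)'=-2fa$, so $M=\ep f^2(b/f)'$. Integration by parts turns the right side into $2\ep\int b\tilde a$, as required. Near a node, $b\tilde M/f$ is a simple pole plus a continuous function, so it contributes only the discarded term. It vanishes at infinity by Eq.~(\ref{edge}) below.

\emph{Separating solitons from sound.} Let $\chi_j$ be fixed smooth cutoffs with small disjoint supports, equal to one near $z_j$, and put
\[
M_j=-c_j^2\chi_j(1-q^2).
\]
Near the node this corresponds to $a_j=-c_j^2q'/\eta\simeq-f'$, a unit displacement of soliton $j$. Let $\W$ consist of those $M$ whose $a$ is orthogonal to $a_j$ on $|z-y_j|<\sqrt\ep$ for every $j$. Each perturbation is uniquely
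\[
M=\sum_jX_jM_j+w,\qquad w\in\W .
\]
We call $w$ the sound, so the initial condition in (c) means $w=w_t=0$. We use the norm
\[
\|M\|^2=\int\left[\ep^2a'^2+(\rho+n_-)a^2\right]dz .
\]
Appendix B proves that, for $w,\tilde w\in\W$,
\begin{gather}
K[M_j,M_k]=-4\ep c_j\delta_{jk}+O(\ep^3),\qquad
U[M_j,M_k]=-4\ep c_j\Omega_j^2\delta_{jk}+O(\ep^3),\label{diag}\\
K[M_j,w]=\frac{2\ep}{c_j}w(z_j)+O(\ep^{3/2})\|w\|,\qquad
U[M_j,w]=O(\ep^{3/2})\|w\|,\label{cross}\\
K[w,\tilde w]=\int\frac{w\tilde w}{\rho}+O(\ep)\|w\|\|\tilde w\|,\qquad
U[w]\asymp\|w\|^2 .\label{coer}
\end{gather}
It also shows that every $M$ satisfies
\begin{equation}
\|M'\|_{L^2}\le2\|M\|,\qquad |M|\le C\eta\|M\|,\qquad
\int_{n<0}\frac{M^2}{\rho}\le C\ell\|M\|^2 .
\label{edge}
\end{equation}
Since $|a(y_j)|\le C\ep^{-1/2}\|M\|$, the displacement $-a(y_j)/f'(y_j)$ of the $j$th notch equals $X_j[1+O(\ep^2)]+O(\ep^{1/2})\|w\|$.

\emph{Response of the sound.} Let $\lambda=\omega^2$ range over a compact interval containing no squared sound frequency. We claim that $U-\lambda K$ has a uniformly bounded inverse on $\W$.

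Take any bounded sequence $w_\ep\in\W$ with $\ep\to0$. By Eq.~(\ref{edge}), a subsequence converges uniformly, and weakly in $H^1$, to some $w\in H^1_0(z_-,z_+)$. By Eqs.~(\ref{coer}), (\ref{edge}) and dominated convergence, $K$ tends to $\int w\tilde w/n$ along such sequences.

Let $\varphi$ be smooth, supported inside the cloud, and constant near each $z_j$. Such functions are dense in $H^1_0$, and each belongs to $\W$ for small $\ep$. With $a_\varphi=-\varphi'/2f$,
\[
U[\varphi,w_\ep]=\int\varphi'w_\ep'+\int\left[\ep^2a_\varphi'a'+2(f^2-n)a_\varphi a\right].
\]
Near the support of $\varphi'$ we have $f^2\to n$. Hence $\ep^2f''\to0$ there, and $\ep f'\to0$ by interpolation. Thus $\|\varphi\|$ is bounded, the second integral tends to zero, and
\begin{equation}
(U-\lambda K)[\varphi,w_\ep]\to\int\left(\varphi'w'-\lambda\varphi w/n\right).
\label{limit}
\end{equation}

If the claim failed, we could choose $\|w_\ep\|=1$ and convergent $\lambda_\ep$ with $(U-\lambda_\ep K)[\cdot,w_\ep]\to0$ in the dual norm. The limit $w$ would solve Eq.~(\ref{sound}) and vanish at both edges, so $w=0$. Then $K[w_\ep]\to0$ and hence $U[w_\ep]\to0$, contradicting Eq.~(\ref{coer}). This proves the claim. Equation (\ref{limit}) now also shows that the response to a unit point source at $z_k$ tends to $G_\omega(z,z_k)$, uniformly in $z$ and $\lambda$.

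\emph{The soliton modes.} A mode satisfies $(U-\omega^2K)[M,\cdot]=0$. Testing this on $\W$ and using Eq.~(\ref{cross}) determines $w$ in terms of $X$:
\[
\|w\|\le C\ep|X|,\qquad
w(z_j)=2\ep\omega^2\sum_kG_\omega(z_j,z_k)\frac{X_k}{c_k}+o(\ep)|X| .
\]
Testing on $M_j$ then gives $\mathcal S(\lambda)Y=0$, where $Y_j=\sqrt{c_j}X_j$ and
\begin{equation}
\mathcal S_{jk}(\lambda)=(\lambda-\Omega_j^2)\delta_{jk}
-\ep\lambda^2\frac{G_\omega(z_j,z_k)}{(c_jc_k)^{3/2}}+o(\ep).
\label{schur}
\end{equation}
The matrix $\mathcal S$ is a Schur complement divided by $4\ep\sqrt{c_jc_k}$, so it is real and symmetric. The cross terms (\ref{cross}) are $O(\ep)$ and the inverse on $\W$ is bounded, so $d\mathcal S/d\lambda=1+O(\ep)$. Near each $\Omega^2$, therefore, one eigenvalue of $\mathcal S$ per member of the group crosses zero, and it does so once. This gives $N$ modes $e_\alpha$ with real frequencies $\Omega+O(\ep)$.

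Choose them $K$-orthogonal, with $|Y^\alpha|=1$. Equations (\ref{diag})--(\ref{coer}) give
\[
K[e_\alpha,e_\beta]=-4\ep\,Y^\alpha\cdot Y^\beta+O(\ep^2),
\]
so the $Y^\alpha$ are orthonormal up to $O(\ep)$. By Eq.~(\ref{schur}), their components outside the group are $O(\ep)$. Inserting $\lambda-\Omega^2=2\Omega(\omega-\Omega)+O(\ep^2)$ proves (b).

Both $K$ and $U$ are negative definite on the span of the $e_\alpha$. Neither form has a further nonpositive direction. For $U$ this follows from Eq.~(\ref{coer}), since $\W$ has codimension $N$. For $K$ it follows from Sturm's theorem, since $f$ has $N$ nodes and so $L_-$ has exactly $N$ negative eigenvalues. Both forms are therefore positive on the common orthogonal complement of the $e_\alpha$. This proves (a).

For (c), let $r$ be the part of the solution in that complement. The initial data differ from combinations of the $e_\alpha$ by elements of $\W$ of norm $O(\ep A)$. Projecting these elements changes the mode amplitudes by $O(\ep A)$, and gives $K[r_t]+U[r]=O(\ep^2A^2)$. This sum is conserved and both its terms are nonnegative. Writing $r=\sum X_jM_j+w$, orthogonality to the $e_\alpha$ implies $|X|\le C\|w\|$, and then $U[r]\ge\|w\|^2/C$. Thus $|X|+\|w\|=O(\ep A)$ for all time, which completes the proof.

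\subsection{Two solitons in a symmetric double well}

Let $V$ be even, with solitons at $z_L=-z_R$, so that $f$ is even. Write $c$ for their common sound speed and $\Phi$ for $\Phi_-$ at $\omega=\Omega$. Since $\Phi_+(z)=\Phi(-z)$, the coupling is
\begin{equation}
J\equiv J_{LR}=\frac{\ep\Omega^3}{4c^3}\,\frac{\Phi(z_L)^2}{\Phi(0)\Phi'(0)} .
\label{J2}
\end{equation}
Result 1 applies, with $J\ne0$, precisely when
\begin{equation}
\Phi(z_L)\,\Phi(0)\,\Phi'(0)\ne0 .
\label{cond}
\end{equation}
The two modes are then nondegenerate, so they have definite parity and $X_R=\pm X_L$ exactly. Their frequencies are $\omega_\pm=\bar\omega\pm J_\ep$, where $\bar\omega=\Omega+O(\ep)$ and $J_\ep=J[1+o(1)]$. If the left soliton starts with speed $v_s=\Omega A$ and the right one is at rest, part (c) gives, for all $t$,
\begin{equation}
X_L=A\sin\bar\omega t\,\cos J_\ep t+O(\ep A),\qquad
X_R=A\cos\bar\omega t\,\sin J_\ep t+O(\ep A).
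\label{beat}
\end{equation}
The solitons swap roles after each interval $\pi/(2|J_\ep|)$. The wells need not be harmonic, nor individually symmetric.

\subsection{Permanent identity reversal}

Nonlinear terms might still drain the solitons over long times. We now construct solutions in which they never do.

\medskip\noindent
\textbf{Result 2.} \emph{Let a symmetric double well satisfy Eq.~(\ref{cond}), and let $V-\omega_z^2z^2/2$ decay faster than any power of $|z|$ for some $\omega_z>0$. Fix a small $\ep$. After an arbitrarily small change of $\mu$ and $V$, there is a $T>0$ with the following property. For every sufficiently small $A$, a further change of $V$ of size $O(A)$ yields an exact solution of Eq.~(\ref{gpe}) with}
\begin{equation}
\psi(z,t+T)=\psi(-z,t).
\label{mirror}
\end{equation}
\emph{Uniformly for all $t$, its solitons are displaced from their equilibria by}
\begin{equation}
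X_L=A\cos\bar\omega t\,\cos J_\ep t+O(A^2),\qquad
X_R=-A\sin\bar\omega t\,\sin J_\ep t+O(A^2).
\label{forever}
\end{equation}
\emph{All changes of $V$ are smooth, even and compactly supported.}

\medskip
Here the positions are zeros of $\mathrm{Re}\,\psi$, the frequencies are those after the first change, and constants may depend on $\ep$. The condition on the tails can always be met by altering $V$ outside the cloud, which leaves Eq.~(\ref{J2}) unchanged. The proof avoids small divisors by making the period commensurate with the high-lying spectrum, an idea familiar from nonlinear wave equations \cite{Rabinowitz}.

\emph{The frequencies can be tuned independently.} The operator $L_+$ is invertible (Appendix B), so $f$ depends smoothly on the trap, with $\delta f=-L_+^{-1}(f\delta V)$. A mode $ue^{-i\omega t}+ve^{i\omega t}$, with $u,v$ real, is a null vector of the self-adjoint operator
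\[
\B(\omega)=\begin{pmatrix}L_-+f^2-\ep\omega&f^2\\ f^2&L_-+f^2+\ep\omega\end{pmatrix}.
\]
Its expectation value in this mode changes to first order by $\int\Gamma\,\delta V$, where
\[
\Gamma=u^2+v^2-4fh,\qquad h=L_+^{-1}\left[f(u^2+uv+v^2)\right].
\]
For the two soliton modes, $\delta\omega_\pm$ is a nonzero multiple of $\int\Gamma_\pm\delta V$, since they are simple and have nonzero energy.

The functions $\Gamma$ of modes with distinct positive frequencies are linearly independent. Indeed, as $z\to\infty$, the equations for $f$, $u$ and $v$ become uncoupled oscillator equations, up to terms that decay faster than any power. The decaying oscillator solution of energy $E$ behaves as $z^{E/\ep\omega_z-1/2}e^{-\omega_zz^2/2\ep}$. Hence $(u^2+v^2)/f^2$ is asymptotic to a positive multiple of either $z^{2\omega/\omega_z}$ or $z^{-2\omega/\omega_z}$. Also $[f^2(h/f)']'=O(f^3)$, so $h/f$ is constant up to a rapidly decaying term. Distinct nonzero powers and a constant cannot cancel, which proves independence. For modes of definite parity $\Gamma$ is even, so even variations $\delta V$ suffice.

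\emph{Removing resonances.} First shift $\mu$ so that $\mu/\ep\omega_z$ is irrational. By independence, a small change of $V$ moves $(\omega_+,\omega_-)$ to any nearby pair. For a large integer $P$ we can thus arrange
\[
\omega_\pm=k_\pm\varpi,\qquad \varpi=\omega_z/P,\qquad k_+\text{ odd},\quad k_-\text{ even}.
\]
The eigenvalues $\ep\omega_z(l+\frac12)-\mu$ of $H_0=-\frac12\ep^2\partial_z^2+\frac12\omega_z^2z^2-\mu$ now keep a fixed positive distance from $\ep\varpi\mathbb Z$. The resolvents $(H_0-\ep k\varpi)^{-1}$ are therefore bounded uniformly in the integer $k$.

The operator $\B(k\varpi)$ differs from $\mathrm{diag}(H_0\mp\ep k\varpi)$ by multiplication by bounded, square-integrable functions. For any such function $B$,
\[
\|B(H_0-\ep k\varpi)^{-1}\|\to0\qquad(|k|\to\infty).
\]
To see this, note that levels farther than $R$ from $\ep k\varpi$ contribute $O(1/R)$. The remaining levels are bounded in number, and their normalized Hermite functions tend uniformly to zero. Thus $\B(k\varpi)^{-1}$ is uniformly bounded for $k$ beyond some $k_0$, and remains so under small changes of $V$.

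Suppose that $\B(k\varpi)$ has a null vector for some $0<k\le k_0$ other than $k_\pm$, and take it to have definite parity. By independence and the implicit function theorem, there is a curve of traps along which $\omega_\pm$ stay fixed while $\int\Gamma\,\delta V\ne0$ for this vector. By degenerate perturbation theory, a small step along the curve lowers the dimension of this kernel and raises no other. After finitely many steps, only the two soliton modes remain.

\emph{The nonlinear solution.} Choose a family $V+p_1\delta V_1+p_2\delta V_2$ for which the matrix $\int\Gamma_\pm\delta V_i$ is invertible. Let $f_p$ be its stationary state, and seek
\[
\psi=f_p+A\zeta,\qquad \zeta=\sum_{k\in\mathbb Z}\zeta_k(z)e^{-ik\varpi t},\qquad
\zeta_k\text{ real},\quad\zeta_k(-z)=(-1)^k\zeta_k(z).
\]
This class is closed under products and complex conjugation, and it satisfies Eq.~(\ref{mirror}) with $T=\pi/\varpi$. It contains the two soliton modes $\zeta^\pm$, because the in-phase mode is odd in $z$ and the other is even. Normalize them by $X_L=\frac12\cos\omega_\pm t$. Equation (\ref{gpe}) becomes
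\begin{equation}
\mathcal L_0\zeta+\mathcal N=0,\qquad
\mathcal N=(\mathcal L_p-\mathcal L_0)\zeta+Af_p(2|\zeta|^2+\zeta^2)+A^2|\zeta|^2\zeta .
\label{LS}
\end{equation}
Here the linearization $\mathcal L_p$ about $f_p$ acts as $\B(k\varpi)$ on $(\zeta_k,\zeta_{-k})$ and as $L_+$ on $\zeta_0$.

Define the norms
\[
\|\zeta\|_{\mathcal Y}=\sum_k(1+|k|)\|\zeta_k\|_{L^2},\qquad
\|\zeta\|_{\mathcal X}=\|\zeta\|_{\mathcal Y}+\sum_k\|H_0\zeta_k\|_{L^2}.
\]
The second controls $\sum_k\|\zeta_k\|_{C^1}$. Since the weight $1+|k|$ is subadditive, $\mathcal N$ maps $\mathcal X$ smoothly into $\mathcal Y$. Let $\Pi$ be the orthogonal projection that removes $\zeta^\pm$. The uniform resolvent bound makes $\mathcal L_0^{-1}\Pi$ bounded on $\mathcal Y$. The equation itself then bounds $H_0\zeta_k$, so $\mathcal L_0^{-1}\Pi$ is bounded from $\mathcal Y$ to $\mathcal X$.

Put $\zeta=\zeta^++\zeta^-+r$. The implicit function theorem solves $r=-\mathcal L_0^{-1}\Pi\mathcal N$, with $r=O(|A|+|p|)$. What is left of Eq.~(\ref{LS}) is the pair of real equations $\langle\zeta^\pm,\mathcal N\rangle=0$. They hold at $A=p=0$. Since $k_+\ne k_-$, their Jacobian in $p$ there is the invertible matrix $\int\Gamma_\pm\delta V_i$. They therefore have a solution $p=O(A)$. Hence $\psi=f_p+A(\zeta^++\zeta^-)+O(A^2)$ in $C^1$ for all time. This gives Eq.~(\ref{forever}) and completes the proof.

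\section{Experimental considerations: Finite speeds and specific traps}

We now return to physical units.

\subsection{Largest speed for complete transfer}

Anharmonicity makes the frequency of a soliton depend on its amplitude, and this detuning competes with $J$ when $(A/L)^2\sim\ep$. We treat that regime by multiple scales. Unlike Results 1 and 2, this expansion is formal and comes without error bounds.

Each soliton obeys $2m\ddot X_j=-V'(z_j+X_j)$ \cite{BA,KP}, corrected by a sound force of relative order $\ep$. The linear part of that force is fixed by Eq.~(\ref{schur}). If $2\Omega$ is not a sound frequency, its nonlinear part is of order $\ep A^2$, which is smaller than the retained terms $\ep A$ and $A^3$. Put $X_j\simeq\mathrm{Re}(Z_je^{-i\Omega t})$. Including the usual frequency shift of an anharmonic oscillator, we obtain
\[
i\dot Z_{L,R}=(J_{LL}+\gamma|Z_{L,R}|^2)Z_{L,R}+JZ_{R,L},\qquad
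\gamma=\Omega\,\frac{3V''V''''-5V'''^2}{48V''^2},
\]
with derivatives taken at the well minimum.

This is the nonlinear dimer solved by Kenkre and Campbell \cite{KC}. Suppose that $|Z_L|=A$ and $Z_R=0$ initially. By the two conservation laws, the imbalance $\Delta=(|Z_L|^2-|Z_R|^2)/A^2$ obeys
\[
\dot\Delta^2=4J^2(1-\Delta^2)\left[1-\kappa^2(1-\Delta^2)\right],\qquad \kappa=|\gamma/4J|A^2 ,
\]
so $\Delta=\mathrm{cn}(2Jt,\kappa)$. For $\kappa<1$ the transfer is complete at time $\mathsf K(\kappa)/|J|$, where $\mathsf K$ is the complete elliptic integral. For $\kappa>1$, less than half of the oscillation energy is ever transferred. The condition on the launch speed is therefore
\begin{equation}
v_s<v_c=2\Omega\sqrt{|J/\gamma|}.
\label{vc}
\end{equation}

\subsection{Idealized double-harmonic trap}

The trap of Ref.~\cite{Allen} is $V=m\omega_z^2(|z|-z_0)^2/2$, with barrier height $V_0=V(0)<\mu$ and $\Omega=\omega_z/\sqrt2$. On its left half put $x=[1+\Omega(z+z_0)/c]/2$. Equation (\ref{sound}) becomes $x(1-x)F''+F=0$, and the solution that vanishes at the edge is
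\[
F(x)=x\,{}_2F_1(-\nu,\nu+1;2;x)=x-\frac{x^2}2-\frac{x^3}{12}-\dots,\qquad \nu=\frac{\sqrt5-1}2 .
\]
Equation (\ref{J2}) gives
\begin{equation}
J=\frac{\hbar\omega_z^2}{4\mu}\,\frac{F(1/2)^2}{F(x_0)F'(x_0)},\qquad
x_0=\frac{1+\sqrt{V_0/\mu}}2 .
\end{equation}
All coefficients after the first are negative, and $F(1)=\sin(\pi\nu)/\pi>0$. So $F$ is positive and strictly concave, and Eq.~(\ref{cond}) fails only at the single zero of $F'$, where $V_0/\mu\approx0.23$.

At $V_0/\mu=0.9$ we have $F(1/2)\approx0.362$, $F(x_0)\approx0.330$ and $F'(x_0)\approx-0.973$. One reversal then takes about $15\mu/(\hbar\omega_z^2)$. Parabolic wells also have $\gamma=0$, so Eq.~(\ref{vc}) sets no limit at this order. This is the advantage of the idealized trap.

\subsection{Gaussian and optical double wells}

For $V=m\omega_z^2z^2/2+V_0e^{-z^2/2d^2}$, put $S=2\ln(V_0/m\omega_z^2d^2)>0$. The minima lie at $\pm d\sqrt S$, and
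\[
\Omega^2=\frac{S\omega_z^2}2,\qquad \gamma=-\Omega\,\frac{S^2-6S+18}{24Sd^2}.
\]
The three factors in Eq.~(\ref{cond}) are analytic in $\mu>V_0$. As $\mu\to\infty$, Eq.~(\ref{sound}) in the variable $y=z/z_+$ tends to $(1-y^2)\Phi''+S\Phi=0$, and $z_L/z_+\to0$. The limiting solution has nonzero value and slope at $y=0$ unless $S=l(l+1)$ for an integer $l$. For every other barrier, Results 1 and 2 therefore hold for all $\mu>V_0$ outside a discrete set. Permanent reversal is thus possible arbitrarily close to a trap of this realistic form.

For a lattice $V_0\cos^2(2\pi z/d)$, closed symmetrically by outer confinement, $\Omega=(2\pi/d)\sqrt{V_0/m}$ and $\gamma=-\pi^2\Omega/d^2$. Equation (\ref{vc}) becomes $mv_c^2=16V_0|J|/\Omega$.

\subsection{Distant wells and arrays}

Join two mirror-image wells by a flat channel of length $D$ and sound speed $c_0$. In the channel, $\Phi\propto\sin[\Omega(z+D/2)/c_0+\theta]$, with an amplitude and a phase $\theta$ that do not depend on $D$. Equation (\ref{J2}) becomes
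\begin{equation}
J=\frac{J_0}{\sin(\Omega D/c_0+2\theta)},
\end{equation}
with $J_0$ independent of $D$. The coupling is periodic in the separation and never smaller in magnitude than $|J_0|$. The limit $\ep\to0$ is taken at fixed $D$, so sound crosses the channel many times per exchange.

In an array of wells of equal curvature, Eq.~(\ref{J}) couples remote solitons at the same order as neighbours. A soliton in a well of different curvature drops out of the matrix, and does not affect the coupling across it at this order. In a mirror-symmetric array, a mirror pair can therefore be selected by giving it a curvature of its own. Under the conditions of Result 1 and Eq.~(\ref{cond}), that pair obeys Eq.~(\ref{beat}) however many solitons lie between.

\section{Conclusions}

The sound-mediated interaction of trapped dark solitons is governed by Eq.~(\ref{J}), which requires only the solution of one linear second-order equation. Complete identity reversal of small oscillations is the generic behaviour in symmetric double wells. In suitably tuned traps it persists forever under the full Gross-Pitaevskii equation.

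These results hold within one-dimensional mean field theory. Result 1 needs the Thomas-Fermi description to hold at the barrier too, so we claim no quantitative match with simulations in which $V_0$ is within a few percent of $\mu$. It excludes exact resonance with a sound mode, where an oscillatory instability is expected \cite{Middelkamp}. Result 2 establishes existence at small amplitude, without an explicit amplitude range or a proof of stability. A rigorous version of the threshold (\ref{vc}), and the effect of thermal and quantum fluctuations, remain open.

\appendix

\section{Stationary states}

Related constructions and sharper edge asymptotics are in Refs.~\cite{Coles,edges}. We derive what is needed here by comparison arguments.

\emph{Ground state.} For small $\ep$, minimizing the energy gives a positive solution on the line, and on any fixed interval meeting the cloud with zero boundary values. These solutions are unique, by the Wronskian argument of Ref.~\cite{BO}. On $|y-z|<r$, compare from below with a multiple of $\cos[\pi(y-z)/2r]$, and from above with a constant plus $2\ep r/[r^2-(y-z)^2]$. This gives
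\begin{equation}
\min n-\frac{\pi^2\ep^2}{8r^2}\le\rho(z)\le\Big(\max\sqrt{n_+}+\frac{2\ep}r\Big)^2,
\label{barrier}
\end{equation}
with extrema taken over that interval. Hence $\rho\to n$ locally uniformly in the cloud.

Fix a large $\Lambda$. Taking $r$ to be half the distance to the nearest edge gives $\rho\asymp n$ farther than $\Lambda\ell$ inside the cloud. Taking $r=\ell$ gives $|\eta''|\le C\eta/\ell^2$ within $2\Lambda\ell$ of an edge, so Harnack's inequality gives $\rho\asymp\ell$ within $\Lambda\ell$ of it. Outside $I=(z_--\Lambda\ell,z_++\Lambda\ell)$ we have $\eta''\ge\eta/\ell^2$. Therefore
\begin{equation}
\rho\asymp n_++\ell\ \text{ in }I,\qquad
\eta(y)\le\eta(z)e^{-|y-z|/\ell}\ \text{ for $z\notin I$ and $y$ beyond $z$}.
\label{ground}
\end{equation}
Near $z_j$, the Thomas-Fermi series in $\ep^2$ solves the stationary equation to any prescribed order. The maximum principle bounds its difference from $\eta$ to the same order. This gives $\rho=n+O(\ep^2)$, together with derivatives.

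\emph{Nodes.} Choose trial nodes with $|y_j-z_j|\le\delta$, for a small fixed $\delta$. Join the positive Dirichlet solutions on the $N+1$ intervals with alternating signs. By uniqueness they depend continuously on the $y_j$. Comparison with $\eta$ gives $|q|<1$, and between nodes
\begin{equation}
\tfrac12\ep^2(\rho q')'+\rho^2(1-q^2)q=0 .
\label{q}
\end{equation}
The lower bound in Eq.~(\ref{barrier}) applies to each piece, and gives $|q|\ge1/2$ at distance $C\ep$ from a node. By Eq.~(\ref{q}), $|q|$ is concave in the variable $\int dz/\rho$, so this bound extends to the rest of each interval. The maximum principle now gives $1-|q|\le Ce^{-|s|/C}$ in a fixed neighbourhood of each node, and the equation gives the same bound for the $s$-derivatives. Concavity makes $1-|q|$ exponentially small elsewhere, including in the tails.

With $\beta=\rho'/\rho$, Eq.~(\ref{q}) implies
\[
\left[\ep^2q'^2/\rho-(1-q^2)^2\right]'=-3\ep^2\beta q'^2/\rho .
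\]
The jump of $q'^2/\rho$ at $y_j$ is thus $3\int\beta q'^2/\rho$ over the core, up to exponentially small terms. Now
\[
\beta=-2\Omega_j^2(z-z_j)/c_j^2+O\big((z-z_j)^2+\ep^2\big),
\]
so the jump has opposite signs at $y_j=z_j\pm\delta$. By the Poincar\'e-Miranda theorem (the intermediate value theorem in $N$ variables), all jumps vanish for some choice of nodes. This yields a solution $f$, and it forces $y_j-z_j=O(\ep)$. For a mirror-symmetric configuration we choose the nodes symmetrically.

Equation (\ref{q}) now reads $q_{ss}+2(1-q^2)q=O(\ep^2e^{-|s|/C})$, with $q(0)=0$, so $q\to\pm\tanh s$. The linearization about $\tanh s$ is invertible on each half-line with a Dirichlet condition, because its only decaying solution, $\sech^2s$, does not vanish at zero. It remains invertible with a weak exponential weight, which proves Eq.~(\ref{core}). Finally, $q'^2$ is even in $s$ to relative order $\ep^2$, so the jump condition improves to $y_j-z_j=O(\ep^2)$.

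\section{Estimates on the forms}

We omit exponentially small terms due to the cutoffs.

\emph{Edges.} The first bound in Eq.~(\ref{edge}) follows from $M'=-2fa$. By Eq.~(\ref{ground}), $\rho+n_-\ge\ell/C$ everywhere. To the right of $I$,
\[
\frac{|M(z)|}{\eta(z)}\le2\int_z^\infty e^{-(y-z)/\ell}|a|\,dy ,
\]
and the same holds on the left because $\int fa=0$. The Cauchy-Schwarz and Young inequalities give $|M|\le C\eta\|M\|$ and $\int M^2/\rho\le C\ell\|M\|^2$ outside $I$. Integrating $M'$ inward from the ends of $I$ gives $M^2\le C(n_++\ell)\|M\|^2\le C\rho\|M\|^2$ inside. This proves Eq.~(\ref{edge}).

\emph{The form $K$.} We use Eqs.~(\ref{core}) and (\ref{local}) with the integrals
\[
\fp\frac{ds}{\sinh^2s}=-2,\qquad \fp\frac{\sech^4s}{\tanh^2s}\,ds=-4 .
\]
The second gives $K[M_j,M_j]$. The off-diagonal entries of both forms vanish because the supports are disjoint. In
\[
K[M_j,w]=-c_j^2\fp\chi_j\frac{1-q^2}{\rho q^2}\,w\,dz ,
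\]
replacing $w$ by $w(y_j)$ gives $2\ep w(y_j)/c_j$, with relative error $O(\ep^2)$. From $w'=-2fa$ we have
\[
|w(z)-w(y_j)|\le C|q(z)|\,|z-y_j|^{1/2}\|w\| .
\]
The remainder is therefore $O(\ep^{3/2})\|w\|$, and this bound also covers the replacement of $y_j$ by $z_j$. Applying the same argument to $f^{-2}-\rho^{-1}=(1-q^2)/\rho q^2$ gives the first part of Eq.~(\ref{coer}).

\emph{The form $U$.} Dividing Eq.~(\ref{q}) by $\rho^2$ and differentiating gives the identity
\[
L_+\frac{q'}\eta=\frac{\ep^2}{2\eta}\left[\beta q''+(2\beta'-\beta^2)q'\right].
\]
Since $\beta=O(\ep(1+|s|))$ in the core, $\|L_+a_j\|_{L^2}=O(\ep^{3/2})$. This completes Eq.~(\ref{cross}). One integration by parts gives
\[
U[M_j]=\frac{\ep^2c_j^4}2\int(3\beta'-\beta^2)\frac{q'^2}\rho\,dz ,
\]
with the integral taken over the core. Here $\beta'(y_j)=-2\Omega_j^2/c_j^2$ and $\int q'^2=4c_j/3\ep$, both to relative order $\ep^2$. The first Taylor correction to $\beta'$ is odd in $s$ and drops out. This completes Eq.~(\ref{diag}).

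\emph{Positivity.} Split $a$ with a smooth partition of unity at distance of order $\sqrt\ep$ from the nodes. This changes $U$ by $O(\ep)\|M\|^2$. On an inner piece,
\[
L_+=c_j^2\left(-\tfrac12\partial_s^2+2-3\,\sech^2s\right)+o(1).
\]
The operator in brackets has kernel $\sech^2s$, and the rest of its spectrum starts at $3/2$. The condition defining $\W$ removes the kernel up to $o(1)$, so $U$ controls the norm of these pieces.

On the outer piece, $L_+\ge L_0+\rho$, where $L_0=-\frac12\ep^2\partial_z^2+\rho-n$. This operator is nonnegative because it annihilates $\eta>0$. Thus $U$ controls $\int\rho a^2$ there, and then the whole norm, because $n_+\le C\rho$. The upper bound on $U$ is immediate, so Eq.~(\ref{coer}) follows.

The last argument does not use $\int fa=0$. Hence $L_+$ is positive on a subspace of codimension $N$ and negative on the span of the $a_j$, and so it is invertible.

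\begin{thebibliography}{99}
\bibitem{review} D.~J. Frantzeskakis, J. Phys. A \textbf{43}, 213001 (2010).
\bibitem{expts} C. Becker \emph{et al.}, Nat. Phys. \textbf{4}, 496 (2008); A. Weller \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 130401 (2008).
\bibitem{BA} Th. Busch and J.~R. Anglin, Phys. Rev. Lett. \textbf{84}, 2298 (2000).
\bibitem{KP} V.~V. Konotop and L. Pitaevskii, Phys. Rev. Lett. \textbf{93}, 240403 (2004).
\bibitem{Parker} N.~G. Parker, N.~P. Proukakis, M. Leadbeater, and C.~S. Adams, Phys. Rev. Lett. \textbf{90}, 220401 (2003); N.~G. Parker, N.~P. Proukakis, and C.~S. Adams, Phys. Rev. A \textbf{81}, 033606 (2010).
\bibitem{PFK} D.~E. Pelinovsky, D.~J. Frantzeskakis, and P.~G. Kevrekidis, Phys. Rev. E \textbf{72}, 016615 (2005).
\bibitem{Allen} A.~J. Allen, D.~P. Jackson, C.~F. Barenghi, and N.~P. Proukakis, Phys. Rev. A \textbf{83}, 013613 (2011); arXiv:1011.5454.
\bibitem{impurity} D.~C. Wadkin-Snaith and D.~M. Gangardt, arXiv:1109.4310; M. Schecter, D.~M. Gangardt, and A. Kamenev, arXiv:1105.6136.
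\bibitem{HM} J. Holmer and N. Malik, arXiv:2611.40193.
\bibitem{PK} D.~E. Pelinovsky and P.~G. Kevrekidis, arXiv:0705.1016.
\bibitem{Coles} M.~P. Coles, D.~E. Pelinovsky, and P.~G. Kevrekidis, arXiv:0910.5249; D.~E. Pelinovsky, arXiv:0911.4737.
\bibitem{Middelkamp} S. Middelkamp, G. Theocharis, P.~G. Kevrekidis, D.~J. Frantzeskakis, and P. Schmelcher, arXiv:1002.0552.
\bibitem{GK} D.~M. Gangardt and A. Kamenev, Phys. Rev. Lett. \textbf{104}, 190402 (2010).
\bibitem{Rabinowitz} P.~H. Rabinowitz, Commun. Pure Appl. Math. \textbf{20}, 145 (1967).
\bibitem{KC} V.~M. Kenkre and D.~K. Campbell, Phys. Rev. B \textbf{34}, 4959 (1986).
\bibitem{edges} C. Gallo and D. Pelinovsky, arXiv:0911.3913; G.~D. Karali and C. Sourdis, arXiv:1205.5997.
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).
\end{thebibliography}

\end{document}
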